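\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of stability for two coefficients]{A short proof of stability in determining two coefficients in a dissipative wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari and Choulli obtained logarithmic stability estimates for the recovery of the potential and the damping coefficient of a wave equation from its initial-to-boundary operator. We give a short elementary proof of their three estimates, which yields them in H\"older form. Differentiating the measurements in time gives two exact identities, and we evaluate these at one test function, close to a plane wave. Observability is needed only for the free wave equation. No inverse source theorem, unique continuation result or maximum principle is used.
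\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain of $\mathbb{R}^n$, $n\geq 1$, and let $\tau>0$. Given real-valued $q,a\in L^\infty(\Omega)$, we study the initial-boundary value problem
\begin{equation}\label{wd}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u+q(x)u+a(x)\partial_tu=F\;\; &\mbox{in}\; Q=\Omega\times(0,\tau),
\\
u=0 &\mbox{on}\; \Sigma=\partial\Omega\times(0,\tau),
\\
u(\cdot,0)=u_0,\; \partial_tu(\cdot,0)=u_1.
\end{array}
\right.
\end{equation}
As in \cite{AC}, $\|\cdot\|_p$ and $\|\cdot\|_{s,p}$ are the norms of $L^p(\Omega)$ and $W^{s,p}(\Omega)$, and $B_p$, $B_{s,p}$ are the corresponding unit balls. The data may be complex-valued. Put
\[
\mathcal{H}=H_0^1(\Omega)\times L^2(\Omega),\qquad \mathcal{H}_1=\left[H^2(\Omega)\cap H_0^1(\Omega)\right]\times H_0^1(\Omega).
\]

For $(u_0,u_1)\in\mathcal{H}$ and $F\in L^2(Q)$, problem \eqref{wd} has exactly one solution with $(u,\partial_tu)\in C([0,\tau],\mathcal{H})$, and its normal derivative satisfies
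\begin{equation}\label{direct}
\|\partial_\nu u\|_{L^2(\Sigma)}\leq K\left(\|u_0\|_{1,2}+\|u_1\|_2+\|F\|_{L^2(Q)}\right),
\end{equation}
where $K$ depends only on $\Omega$, $\tau$ and an upper bound for $\|q\|_\infty+\|a\|_\infty$. This is the classical energy estimate \cite[Chapter XVIII]{DL} combined with the trace estimate \cite[Theorem 2.1]{LLT}.

\smallskip
Measurements are made on $\Upsilon=\Gamma\times(0,\tau)$, with $\Gamma\subset\partial\Omega$ open and nonempty, and $\|\cdot\|_\Upsilon$ stands for the norm of $L^2(\Upsilon)$. Taking $F=0$, we define the initial-to-boundary operator and its two partial versions by
\[
\Lambda_{q,a}(u_0,u_1)=\partial_\nu u_{|\Upsilon},\qquad \Lambda_qu_0=\Lambda_{q,0}(u_0,0),\qquad \tilde{\Lambda}_{q,a}u_1=\Lambda_{q,a}(0,u_1).
\]
If $(u_0,u_1)\in\mathcal{H}_1$, then $u\in C([0,\tau],H^2(\Omega))$ and $\partial_tu$ is a finite energy solution of the same equation. Thus $\Lambda_{q,a}(u_0,u_1)$ equals $\partial_\nu u_0$ at $t=0$, and
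\begin{equation}\label{dt}
\partial_t\Lambda_{q,a}(u_0,u_1)=\Lambda_{q,a}(u_1,\Delta u_0-qu_0-au_1).
\end{equation}
(This is immediate when the data on the right also lie in $\mathcal{H}_1$, and it extends by density and \eqref{direct}.) It follows that $\Lambda_{q,a}$, $\Lambda_q$ and $\tilde{\Lambda}_{q,a}$ are bounded from $\mathcal{H}_1$, $H^2(\Omega)\cap H_0^1(\Omega)$ and $H_0^1(\Omega)$, respectively, into $H^1((0,\tau),L^2(\Gamma))$, uniformly for $q,a$ in bounded subsets of $L^\infty(\Omega)$. We write $\|\cdot\|$ for these operator norms, which are the ones used in \cite[Section 3]{AC}. Norms from the energy space into $L^2(\Upsilon)$ are covered by Remark \ref{rem}.

\smallskip
Our only hypothesis on $\Gamma$ and $\tau$ is that of \cite[Theorem 1.1]{AC}: the free wave equation is exactly observable in time $\tau$. This means that, for some $\kappa>0$,
\begin{equation}\label{obs}
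\kappa\|(u_0,u_1)\|_{\mathcal{H}}\leq\|\Lambda_{0,0}(u_0,u_1)\|_\Upsilon,\quad (u_0,u_1)\in\mathcal{H}.
\end{equation}
Geometric conditions implying \eqref{obs} can be found in \cite{BLR} and \cite[Chapter 7]{TW}.

\begin{theorem}\label{mt}
Assume \eqref{obs} and let $0\leq q_0\in L^\infty(\Omega)$. There is $\delta\in(0,1]$ with the following property. For each $m>0$ there is $C>0$ such that, whenever $q-q_0$ and $a$ belong to $[\delta B_\infty]\cap[mB_{1,2}]$,
\begin{align}
\|q-q_0\|_2&\leq C\|\Lambda_q-\Lambda_{q_0}\|^{1/8},\label{est1}
\\
\|a\|_2&\leq C\|\tilde{\Lambda}_{q_0,a}-\tilde{\Lambda}_{q_0,0}\|^{1/8},\label{est2}
\\
\|q-q_0\|_2+\|a\|_2&\leq C\|\Lambda_{q,a}-\Lambda_{q_0,0}\|^{1/8}.\label{est3}
\end{align}
\end{theorem}

This contains the main theorem of Ammari and Choulli.

\begin{corollary}[{\cite[Theorem 1.1]{AC}}]\label{cor}
Assume \eqref{obs}, and let $q_0$ and $\delta$ be as above. For each $m>0$ there is $C>0$ such that, for all $q\in q_0+\delta B_{1,\infty}$ and $a\in[\delta B_\infty]\cap[mB_{1,2}]$,
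\begin{align*}
\|q-q_0\|_2&\leq C\left|\ln\left(C^{-1}\|\Lambda_q-\Lambda_{q_0}\|\right)\right|^{-1/2},
\\
\|a\|_2&\leq C\big|\ln\big(C^{-1}\|\tilde{\Lambda}_{q_0,a}-\tilde{\Lambda}_{q_0,0}\|\big)\big|^{-1/2},
\\
\|q-q_0\|_2+\|a\|_2&\leq C\left|\ln\left(C^{-1}\|\Lambda_{q,a}-\Lambda_{q_0,0}\|\right)\right|^{-1/2}.
\end{align*}
Here $|\ln 0|^{-1/2}=0$.
\end{corollary}

The use of observability in hyperbolic inverse problems goes back to work of Puel and Yamamoto, see \cite{PY}. An abstract version for inverse source problems is due to Alves, Silvestre, Takahashi and Tucsnak \cite{ASTT}. In \cite{AC}, each eigenfunction of $-\Delta+q_0$ produces such a source problem, which is solved through a Volterra equation and Gronwall's lemma. The resulting bounds grow exponentially with the eigenvalue, and summing them leads to the logarithm.

\smallskip
The closest work, and the simplest earlier argument that we know, is that of Ammari, Choulli and Triki \cite{ACT1}, surveyed in \cite{ACT2}. H\"older stability for the full operator $\Lambda_{q,a}$ is due to them. They apply the source estimate of \cite{AC} to a single eigenfunction and then remove this eigenfunction by a weighted interpolation inequality. For $H^2$ coefficients and $q_0\in C^1$, Hopf's lemma and Hardy's inequality give them the exponent $1/2$, which is better than ours. For rougher coefficients, and around a non zero damping coefficient (a case we do not consider), doubling inequalities give an unspecified exponent. Both \cite{AC} and \cite{ACT1} start from observability of the equation \emph{with potential}. Its derivation from \eqref{obs} in \cite[Section 7.3]{TW} relies on elliptic unique continuation.

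\smallskip
The proof below needs none of these tools. In place of the source problem we subtract two copies of \eqref{dt}. In place of an eigenfunction we use an approximation of $e^{ix_1/h}$, and this choice settles two points at once. The plane wave has modulus one, so no weight has to be removed. It also oscillates, so the potential is negligible and \eqref{obs} is enough.

\smallskip
The ingredients are classical. Differentiating in time to make the unknown coefficient appear as an initial datum is an idea of Bukhgeim and Klibanov \cite{BK}, also used in \cite{PY}. An observability inequality with a compact remainder, like Lemma \ref{lem2}, is the usual first step of the compactness-uniqueness method (see \cite{BLR}). Oscillating test functions are familiar from the geometric optics approach of Rakesh and Symes \cite{RS}. Spectral truncation is used in \cite{AC}, where it is applied to the unknown coefficient; we apply it to the test function.

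\smallskip
Section 2 contains an upper bound and a lower bound for $\tilde{\Lambda}_{q,a}$. In Section 3 we compare them to obtain Theorem \ref{mt} and Corollary \ref{cor}.

\section{Two estimates for the initial-to-boundary operator}

In this section $\|q-q_0\|_\infty\leq1$ and $\|a\|_\infty\leq1$, so that \eqref{direct} holds with a fixed $K$. The letter $C$ denotes constants depending only on $\Omega$, $\tau$, $\kappa$ and $q_0$. We set
\[
S=\tilde{\Lambda}_{q,a},\qquad A=-\Delta+q_0,\quad D(A)=H^2(\Omega)\cap H_0^1(\Omega).
\]
The operator $A$ is self-adjoint and positive definite on $L^2(\Omega)$, and $\|\varphi\|_{2,2}\leq C\|A\varphi\|_2$ on $D(A)$. The three estimates of Theorem \ref{mt} correspond to the following cases:
\begin{itemize}
\item[(i)] $a=0$ and $\varepsilon=\|\Lambda_q-\Lambda_{q_0}\|$;
\item[(ii)] $q=q_0$ and $\varepsilon=\|\tilde{\Lambda}_{q_0,a}-\tilde{\Lambda}_{q_0,0}\|$;
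\item[(iii)] $\varepsilon=\|\Lambda_{q,a}-\Lambda_{q_0,0}\|$.
\end{itemize}

\begin{lemma}\label{lem1}
In each of the three cases,
\[
\|S((q-q_0)\varphi)\|_\Upsilon+\|S(a\varphi)\|_\Upsilon\leq C\varepsilon\|A^2\varphi\|_2,\quad \varphi\in D(A^2).
\]
\end{lemma}

\begin{proof}
Write $(\Lambda_{q,a}-\Lambda_{q_0,0})(u_0,u_1)=E_0u_0+E_1u_1$. For $\varphi\in D(A)$, both $E_0\varphi$ and $E_1\varphi$ vanish at $t=0$. Subtract \eqref{dt} for $(q_0,0)$ from \eqref{dt} for $(q,a)$. With the data $(\varphi,0)$ and $(0,\varphi)$, this gives respectively
\begin{align}
S((q-q_0)\varphi)&=-\partial_tE_0\varphi-E_1A\varphi,\label{id1}
\\
S(a\varphi)&=-\partial_tE_1\varphi+E_0\varphi.\label{id2}
\end{align}

Now let $\varphi\in D(A^2)$, so that $\|\varphi\|_{2,2}+\|A\varphi\|_{2,2}\leq C\|A^2\varphi\|_2$. In case (iii) we have $\|E_0\|,\|E_1\|\leq\varepsilon$, and the estimate is read off from \eqref{id1} and \eqref{id2}.

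In case (i) we have $\|E_0\|=\varepsilon$. The left side of \eqref{id2} is zero, and this identity applied to $A\varphi$ gives $E_1A\varphi=\int_0^tE_0A\varphi\,ds$. Hence the right side of \eqref{id1} involves only $E_0$, and the estimate follows.

In case (ii) we have $\|E_1\|=\varepsilon$. The left side of \eqref{id1} is zero, so $E_0\varphi=-\int_0^tE_1A\varphi\,ds$. Hence the right side of \eqref{id2} involves only $E_1$, and the estimate follows again.
\end{proof}

We equip $H^{-1}(\Omega)$ with the norm $\|g\|_{-1,2}=\|(-\Delta)^{-1/2}g\|_2$, where $\Delta$ is the Dirichlet Laplacian.

\begin{lemma}\label{lem2}
Assume \eqref{obs} and let $\delta=\min\left(1,\kappa/(2K\sqrt{\tau})\right)$. If $\|a\|_\infty\leq\delta$, then
\[
\|g\|_2\leq C\left(\|Sg\|_\Upsilon+\|g\|_{-1,2}\right),\quad g\in L^2(\Omega).
\]
\end{lemma}

\begin{proof}
The free wave with data $(0,g)$ is $v(t)=\sin(t\sqrt{-\Delta})(-\Delta)^{-1/2}g$. It satisfies $\|v(t)\|_2\leq\|g\|_{-1,2}$ and $\|\partial_tv(t)\|_2\leq\|g\|_2$. It also solves \eqref{wd} with $F=qv+a\partial_tv$. Therefore $\partial_\nu v-Sg$ is the normal derivative on $\Upsilon$ of the solution with this source and zero initial data. By \eqref{obs} and \eqref{direct},
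\[
\kappa\|g\|_2\leq\|\partial_\nu v\|_\Upsilon\leq\|Sg\|_\Upsilon+K\sqrt{\tau}\left(\|q\|_\infty\|g\|_{-1,2}+\delta\|g\|_2\right).
\]
Since $K\sqrt{\tau}\,\delta\leq\kappa/2$, the last term is absorbed by the left side.
\end{proof}

\section{Proof of Theorem \ref{mt}}

\begin{proof}[Proof of Theorem \ref{mt}]
Take $\delta$ from Lemma \ref{lem2} and consider any of the cases (i)--(iii). Let $f$ be either $q-q_0$ or $a$, so that $\|f\|_\infty\leq1$ and $\|f\|_{1,2}\leq m$. We must show that $\|f\|_2\leq C\varepsilon^{1/8}$, where $C$ may now depend on $m$ too.

\smallskip
For $h>0$, we cut off a plane wave first near the boundary and then in frequency:
\[
w=e^{ix_1/h},\qquad \psi=\min\left(1,h^{-2}\,\mathrm{dist}(\cdot,\partial\Omega)\right)w,\qquad \varphi=\mathbf{1}_{[0,h^{-4}]}(A)\psi.
\]
The function $\psi$ is Lipschitz and vanishes on $\partial\Omega$, so $\psi\in H_0^1(\Omega)=D(A^{1/2})$. The cutoff equals $1$ outside a boundary layer of measure at most $Ch^2$, and its gradient is bounded by $h^{-2}$. Together with Poincar\'e's inequality, this gives
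\[
\|w-\psi\|_2\leq Ch,\qquad \|A^{1/2}\psi\|_2\leq C\|\nabla\psi\|_2\leq Ch^{-1}.
\]
By the spectral theorem, $\varphi\in D(A^2)$ and
\[
\|\psi-\varphi\|_2\leq h^2\|A^{1/2}\psi\|_2\leq Ch,\qquad \|A^2\varphi\|_2\leq h^{-6}\|A^{1/2}\psi\|_2\leq Ch^{-7}.
\]
Thus Lemma \ref{lem1} and \eqref{direct} yield
\begin{equation}\label{up}
\|S(fw)\|_\Upsilon\leq\|S(f\varphi)\|_\Upsilon+K\|w-\varphi\|_2\leq C\left(\varepsilon h^{-7}+h\right).
\end{equation}

Next, the identity $fw=-ih\left[\partial_{x_1}(fw)-w\,\partial_{x_1}f\right]$ shows that $\|fw\|_{-1,2}\leq Ch$. Since $|w|=1$, Lemma \ref{lem2} with $g=fw$ yields
\begin{equation}\label{low}
\|f\|_2\leq C\left(\|S(fw)\|_\Upsilon+h\right).
\end{equation}

By \eqref{up} and \eqref{low}, $\|f\|_2\leq C(\varepsilon h^{-7}+h)$ for every $h>0$. Choose $h=\varepsilon^{1/8}$, or let $h\to0$ if $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
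After increasing $m$, we have $\delta B_{1,\infty}\subset[\delta B_\infty]\cap[mB_{1,2}]$. So \eqref{est1}--\eqref{est3} hold with some constant $C_0$. By \eqref{direct} and \eqref{dt}, $\varepsilon\leq M$ for some $M$ independent of $q$ and $a$. Fix $C>M$ with $C^{7/8}\geq2C_0$. For $0<s<1$ we have $s^{-1/4}\geq|\ln s|/4$, that is, $s^{1/8}\leq2|\ln s|^{-1/2}$. Hence
\[
C_0\varepsilon^{1/8}=C_0C^{1/8}(C^{-1}\varepsilon)^{1/8}\leq C\left|\ln(C^{-1}\varepsilon)\right|^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
The operators $\Lambda_q$, $\tilde{\Lambda}_{q,a}$ and $\Lambda_{q,a}$ are also bounded from $H_0^1(\Omega)$, $L^2(\Omega)$ and $\mathcal{H}$ into $L^2(\Upsilon)$. If $\varepsilon$ is measured in these norms, Theorem \ref{mt} holds with exponent $1/10$. Corollary \ref{cor} then follows as before, with its statement unchanged.

To see this, let $0<h\leq1$. The proof of Lemma \ref{lem1} writes $S(f\varphi)=\partial_tz+r$ with $\|z\|_\Upsilon+\|r\|_\Upsilon\leq C\varepsilon\|A^2\varphi\|_2\leq C\varepsilon h^{-7}$. Moreover $f\psi\in H_0^1(\Omega)$ and $\|f\psi\|_{1,2}\leq Ch^{-1}$. So $y=S(f\psi)$ satisfies
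\[
\|\partial_ty\|_\Upsilon\leq Ch^{-1},\qquad \|y-\partial_tz\|_\Upsilon\leq C(\varepsilon h^{-7}+h).
\]
Let $s=\tau h^2/2$. Comparing $y(t)$ with its mean over $(t,t+s)$ when $t<\tau/2$, and over $(t-s,t)$ otherwise, we obtain
\[
\|y\|_\Upsilon\leq C\left(s\|\partial_ty\|_\Upsilon+\|y-\partial_tz\|_\Upsilon+s^{-1}\|z\|_\Upsilon\right)\leq C(\varepsilon h^{-9}+h).
\]
As $\|S(fw)-y\|_\Upsilon\leq Ch$, \eqref{low} gives $\|f\|_2\leq C(\varepsilon h^{-9}+h)$. This proves $\|f\|_2\leq C\varepsilon^{1/10}$ when $\varepsilon\leq1$. When $\varepsilon>1$, the bound $\|f\|_2\leq|\Omega|^{1/2}$ suffices.
\end{remark}

\end{document}
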